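\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathcal{A}}
\newcommand{\bs}{\mathcal{S}}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{\textbf{Optimal conditions for the convergence of Birkhoff averages
of global observables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenci and Munday proved that, in a conservative, ergodic system with an
infinite invariant measure, the Birkhoff averages of a bounded observable
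converge almost everywhere if, away from a set of finite measure, the
observable approximately averages within a fixed time. We replace the fixed
time with an unbounded function, which is only required to have a sublinear
moment determined by the transfer operator. No hypothesis is added on the
system, and we prove that in each system the moment condition cannot be
weakened. For every pointwise dual ergodic system, with no assumption of
mixing or regular variation, we obtain a necessary and sufficient condition
for convergence, valid for all bounded observables. The main tool is a
refinement of the maximal ergodic inequality. As an application, we show that
the averages of non-constant continuous periodic observables converge for the
$\alpha$-Farey maps of exponent $\beta<1$, and diverge for $\beta=1$ and for
the Farey map.
\end{abstract}

\bigskip
\textbf{A recurrent orbit in a space of infinite measure is a succession of
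excursions from a reference set, some of which are extremely long. The time
average of a bounded quantity may therefore fail to settle down, because one
new excursion can outweigh the whole past. In this article we determine how
long an observable may take to average out, at the beginning of an excursion,
without endangering the convergence of its time average. The answer is
expressed through the rate at which orbits return to the reference set. For a
large class of systems, which contains the standard intermittent maps and the
null recurrent Markov chains, we also show that single excursions are the only
obstruction to convergence.}

\section{Introduction}
\label{sec-intro}

Let $T$ be a conservative, ergodic, measure-preserving map of a
$\sigma$-finite measure space $(X,\mu)$. When $\mu(X)=1$, Birkhoff's theorem
identifies the time average
\begin{equation}
  \ba f(x) := \lim_{n\to\infty} \frac1n \sum_{k=0}^{n-1} f(T^k x)
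\end{equation}
of an integrable function with its integral. When $\mu(X)=\infty$ this
average vanishes almost everywhere, and by a theorem of Aaronson no other
normalization gives a non-trivial pointwise limit \cite[\S2.4]{a}. It is then
natural to turn to bounded, non-integrable functions, often called
\emph{global observables}. Their averages need not converge, and the problem
is to decide when they do.

A criterion that applies to all such systems is due to Lenci and Munday
\cite[Thm.~2.5]{lm}. Fix a set $L_0$ of finite positive measure and let $L_k$
be the set of points which first reach $L_0$ at time $k$. Their theorem says
that $f\in L^\infty$ has average $f^*$ provided that, for every $\eps>0$,
there are two constants $N,K$ with
\begin{equation} \label{lm-hyp}
  \Bigl| \frac1N \sum_{i=0}^{N-1} f\circ T^i - f^* \Bigr| \le \eps
  \quad\text{on } \bigcup_{k\ge K} L_k .
\end{equation}
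They point out that this is not optimal, and ask how slowly an observable may
vary along the orbits. Their test case is a periodic observable for the
$\alpha$-Farey map of exponent $\beta$ on the half-line. There they prove
convergence for $\beta\le 1/2$, by a separate argument, and leave the other
exponents open.

Our main theorem, given in Section \ref{sec-main}, replaces the constants in
(\ref{lm-hyp}) with a \emph{function} $N$ on $L_0$. Roughly speaking, we ask
that the partial averages along the excursion starting at $x$ be close to
$f^*$ after time $N(x)$, and that
\begin{equation} \label{moment-intro}
  \int_{L_0} a_Y(N)\,d\mu<\infty, \qquad\text{where}\quad
  a_Y(n) := \Bigl\| \sum_{k=0}^{n-1} P^k 1_Y \Bigr\|_\infty .
\end{equation}
Here $P$ is the transfer operator and $Y$ is a set of finite positive measure
that we are free to choose. Nothing is asked of $f$ in the $N(x)$ steps that
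precede a visit to $x$. Condition (\ref{moment-intro}) is strictly weaker than
the integrability of $N$, in every system. The theorem also has a converse.
If $T$ is pointwise dual ergodic and $L_0$ is any of its uniform sets, our
hypothesis is necessary and sufficient, for every $f\in L^\infty$.

In Section \ref{sec-farey} we make the criterion explicit for maps with
bounded distortion, and settle the test case of \cite{lm} for all exponents
and for the Farey map. In Section \ref{sec-counter} we prove that
(\ref{moment-intro}) is the weakest possible condition on the distribution of
$N$, for each given system and each $L_0$. We also show what cannot be had:
if both the system and $L_0$ are arbitrary, no test that depends only on the
distribution of $f$ along one excursion is necessary and sufficient. In the
appendix we identify the observables of a Kakutani tower for which the
conclusion holds whatever the base map.

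Let us mention the closest earlier work. For independent random variables
with infinite mean, the comparison of one sum with another goes back to
Kesten \cite{k} and Erickson \cite{e}. Corollary \ref{cor-adm} and the
converse part of Theorem \ref{thm-main} are modeled on their results, from
which they remove the independence. Aaronson, Thaler and Zweim\"uller
\cite[\S3]{atz} gave an integral test which compares single terms with sums
for continued-fraction mixing processes, and applied it to occupation times.
Under similar mixing assumptions, Bonanno and Schindler \cite{bs} obtained
strong laws for certain non-integrable observables when the measure is barely
infinite, and Coates and Schindler \cite{cs} described the limit points of the
empirical measures. For random walks, Dolgopyat, Lenci and N\'andori
\cite{dln} proved a strong law in which the averaging scale may grow with the
distance from the origin. Finally, the functions for which the pointwise
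ergodic theorem holds for \emph{all} Dunford--Schwartz operators are
determined in \cite{cl,kk}, whereas in Section \ref{sec-counter} the map is
fixed.

\section{Setup and main theorem}
\label{sec-main}

Throughout the paper, $(X,\mu,T)$ is a conservative, ergodic,
measure-preserving system, with $\mu$ infinite and $\sigma$-finite. All sets
and functions are measurable, relations between them hold almost everywhere,
and $0\in\N$. We write
\begin{equation}
  \bs_n f := \sum_{k=0}^{n-1} f\circ T^k, \qquad
  \ba_n f := \frac{\bs_n f}{n}, \qquad
  \ba f := \lim_{n\to\infty} \ba_n f .
\end{equation}
Recall that almost every orbit visits any given set of positive measure
infinitely often, and that $\ba f=0$ for $f\in L^1$ \cite{a}. Also, for a
finite function $g\ge0$, both $\limsup_n \ba_n g$ and
$\limsup_n g\circ T^n/n$ are invariant, and therefore constant.

Fix $L_0$ with $0<\mu(L_0)<\infty$, let $\{L_k\}_{k\in\N}$ be the level sets
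of its hitting time, and let $\varphi:L_0\to\Z^+$ be the first return time.
Functions on $L_0$ are always extended by zero to $X$. Since $T^{-1}L_k$ is
the disjoint union of $L_{k+1}$ and $\{\varphi=k+1\}$,
\begin{equation} \label{levels}
  \mu(\varphi=k+1)=\mu(L_k)-\mu(L_{k+1}), \qquad \mu(\varphi>k)=\mu(L_k).
\end{equation}
Thus the numbers $\mu(L_k)$ decrease to zero. They are all positive, because
their sum is infinite.

The transfer operator $P$ is defined by
$\int (Pu)\,v\,d\mu=\int u\,(v\circ T)\,d\mu$. It is a positive contraction
of $L^1$ and of $L^\infty$, and $P(u\circ T)=u$. The letter $Y$ will always
stand for a set of finite positive measure. We call the sequence $a_Y$ of
(\ref{moment-intro}), with $a_Y(0)=0$, the \emph{gauge} of $Y$.

\begin{lemma} \label{lem-gauge}
The gauges have the following properties.
\begin{enumerate}
\item[(a)] $\sum_{k=m}^{m+n-1}P^k1_Y\le a_Y(n)$ for all $m,n\in\N$. The
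  sequence $a_Y$ is non-decreasing and subadditive, and $1\le a_Y(n)\le n$
  for $n\ge1$.
\item[(b)] $a_Y(n)$ equals the essential supremum of $\sum_{k<n}P^k1_Y$ on
  $Y$.
\item[(c)] There exists $Y$ such that $a_Y(n)=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $v_n:=\sum_{k<n}P^k1_Y$. The sum in (a) is $P^mv_n$, and the assertions
of (a) follow. For (b), note that $v_n=1_Y+Pv_{n-1}$. Hence
$v_n\le\|v_{n-1}\|_\infty$ outside $Y$. By induction this norm is the
essential supremum of $v_{n-1}$ on $Y$, which does not exceed that of $v_n$.

For (c), use Egorov's theorem to find $Y\subseteq L_0$ on which
$\ba_n1_{L_0}\to0$ uniformly. By starting the count at the first visit to
$Y$, we see that $\|\bs_n1_Y\|_\infty=o(n)$. It remains to observe that
$v_n=P^{n-1}(\bs_n1_Y)$.
\end{proof}

We say that $g:X\to\N$ is \emph{admissible} if $\int a_Y(g)\,d\mu<\infty$ for
some $Y$. By the lemma, all integrable functions are admissible and, since
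$\mu(L_k)$ is positive and tends to zero, so are some non-integrable functions
on $L_0$.

The basic estimate is the following. If $a_Y(g)$ is replaced by its upper
bound $g$, it becomes the usual maximal ergodic inequality.

\begin{proposition} \label{prop-max}
For every $Y$ and every $g:X\to\N$,
\[
  \mu\bigl( Y\cap\{ \bs_n g\ge n \text{ for some } n\ge1 \} \bigr)
  \le \int_X a_Y(g)\,d\mu .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $g\in L^1$. Then the
integer-valued functions
\[
  W:=\sup_{n\ge0}\,(\bs_ng-n), \qquad
  V:=g+W\circ T=1+\sup_{n\ge1}\,(\bs_ng-n)
\]
are finite, and $W=\max\{0,V-1\}$. We must estimate $\mu(Y\cap\{V\ge1\})$.
For $k\in\N$ let
\[
  F_k:=\{\,W\circ T\le k<W\circ T+g\,\}.
\]
We claim that $\{V\ge1\}\subseteq\bigcup_{k\ge0}T^{-k}F_k$. Let $V(x)\ge1$.
By recurrence, $W$ is bounded along a subsequence of the orbit of $x$, so
there is a least $k\ge0$ with $W(T^{k+1}x)\le k$. If $k=0$, then $V(T^kx)>k$
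by assumption. If $k\ge1$, minimality gives $W(T^kx)\ge k\ge1$, whence
$V(T^kx)=W(T^kx)+1>k$. In both cases $T^kx\in F_k$, which proves the claim.
Therefore
\[
  \mu(Y\cap\{V\ge1\})\le\sum_{k\ge0}\mu(Y\cap T^{-k}F_k)
  =\int_X\sum_{k\ge0}1_{F_k}\,P^k1_Y\,d\mu .
\]
For a given point $y$, the indices $k$ with $y\in F_k$ are $g(y)$ consecutive
integers. By Lemma \ref{lem-gauge}(a), the last integrand is at most
$a_Y(g)$.
\end{proof}

The function $W$ is the stationary workload, in the sense of Loynes \cite{l},
of a queue run in reversed time, in which the point $y$ requests $g(y)$ units
of service. The sets $F_k$ record when $y$ is served. The point of the proof
is that this only depends on the forward orbit of $y$, so that the transfer
operator can be applied.

Define the \emph{shadow} of $g:X\to\N$ as
\begin{equation}
  \Sh(g):=\{\,x\in X : g(T^kx)\ge k \text{ for some } k\ge1\,\}.
\end{equation}
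Along an orbit, each point $y$ casts a shadow on the $g(y)$ points that
precede it. For instance, $\Sh(K1_{L_0})=\bigcup_{k=1}^KT^{-k}L_0$, which is
the analogue of the set excluded in (\ref{lm-hyp}). In general the shadow of
an admissible function can have infinite measure.

\begin{corollary} \label{cor-adm}
If $g$ is admissible, then $\ba g=0$ and $\ba 1_{\Sh(g)}=0$.
\end{corollary}

\begin{proof}
Let $\int a_Y(g)\,d\mu<\infty$, fix $j\in\Z^+$, and put
$g_R:=g\,1_{\{g>R\}}$. By subadditivity, for large $R$,
\[
  \int_X a_Y(jg_R)\,d\mu\le j\int_{\{g>R\}}a_Y(g)\,d\mu<\mu(Y).
\]
By Proposition \ref{prop-max}, there is a set of positive measure on which
$\ba_ng_R<1/j$ for all $n$. The function $g-g_R\le R\,a_Y(g)$ is integrable.
Hence the constant $\limsup_n\ba_ng$ is at most $1/j$, and so $\ba g=0$.

In particular, for a.e.\ $x$ there is $m_0$ such that $g(T^mx)<m/2$ for
$m\ge m_0$. Let $n\ge m_0$. If $i<n$ and $T^ix\in\Sh(g)$, there is $m>i$ with
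$g(T^mx)\ge m-i$. Necessarily $m<2n$, for otherwise $m-i>m/2$. Each $m$
accounts for at most $g(T^mx)$ values of $i$. Thus
$\bs_n1_{\Sh(g)}(x)\le\bs_{2n}g(x)=o(n)$.
\end{proof}

Given $f\in L^\infty$, $f^*\in\C$ and $\eps>0$, the \emph{averaging time} of
the excursion starting at $x\in L_0$ is
\begin{equation}
  \ell_\eps(x):=\max\{\,1\le n\le\varphi(x) : |\ba_nf(x)-f^*|>\eps\,\},
\end{equation}
with $\max\varnothing:=0$. It depends only on the values of $f$ along that
excursion.

For the converse part of the theorem we need one more notion. We call $L_0$
\emph{regular} if there are a set $Y$ and a function $0\le h\in L^1$ such
that
\begin{equation} \label{regular}
  a_Y(n)\le\sum_{k=0}^{n-1}P^kh \quad\text{on } L_0,\ \text{for all } n\ge1 .
\end{equation}
Every pointwise dual ergodic system has regular sets; see Remark
\ref{rk-pde}.

\begin{theorem} \label{thm-main}
Let $(X,\mu,T)$ be any conservative, ergodic, infinite-measure-preserving
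system, and let $0<\mu(L_0)<\infty$. For $f\in L^\infty$ and $f^*\in\C$,
consider the following statements.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is an admissible $N:L_0\to\N$ such that
  \[ \ell_\eps\le N \quad\text{on } L_0\setminus\Sh(N). \]
\item[(ii)] $\ba f=f^*$ almost everywhere.
\item[(iii)] For every $\eps>0$, $\limsup_{n}\ell_\eps\circ T^n/n<\infty$
  almost everywhere.
\end{enumerate}
Then (i) implies (ii), and (ii) implies (iii). In particular, (ii) holds if
every $\ell_\eps$ is admissible. If $L_0$ is regular, the three statements
are equivalent.
\end{theorem}

\begin{proof}
Subtracting a constant, we take $f^*=0$. Let $M:=\|f\|_\infty$.

Assume (i) and fix $\eps$. We claim that, for $y\in L_0$ and
$1\le n\le\varphi(y)$,
\begin{equation} \label{one-exc}
  |\bs_nf(y)|\le\eps n+M\,N(y)+M\,\bs_n1_{\Sh(N)}(y).
\end{equation}
If $y\notin\Sh(N)$, the left-hand side is at most $\eps n$ when $n>N(y)$, and
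at most $M\,N(y)$ otherwise. If $y\in\Sh(N)$, take $k\ge1$ with
$N(T^ky)\ge k$. Then $T^ky\in L_0$, so $k\ge\varphi(y)$. Hence
$T^iy\in\Sh(N)$ for all $i<\varphi(y)$, and the last term of (\ref{one-exc})
equals $Mn$. This proves the claim. Now take $x\in L_0$ and any $n$, and add
(\ref{one-exc}) over the excursions that begin before time $n$, the last of
which may be incomplete. We get
\[
  |\ba_nf(x)|\le\eps+M\,\ba_nN(x)+M\,\ba_n1_{\Sh(N)}(x).
\]
By Corollary \ref{cor-adm}, the invariant function $\limsup_n|\ba_nf|$ is at
most $\eps$ on $L_0$, and hence on $X$. This gives (ii).

Assume (ii), and let $0<\delta<\eps$. For a.e.\ $x$ we have
$|\bs_mf(x)|\le\delta m$ for all large $m$. If $n$ is large and
$l:=\ell_\eps(T^nx)\ge1$, then
\[
  \eps l<|\bs_{n+l}f(x)-\bs_nf(x)|\le\delta(2n+l),
\]
so $l\le2\delta n/(\eps-\delta)$. Thus $\ell_\eps\circ T^n/n\to0$, which
implies (iii).

Finally, assume (iii) and (\ref{regular}). Fix $\eps$, take an integer $j$
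larger than the constant $\limsup_n\ell_\eps\circ T^n/n$, and set
$g:=\lceil\ell_\eps/j\rceil$ and $g_R:=g\,1_{\{g>R\}}$. For a.e.\ $x$, the
inequality $g(T^kx)\ge k$ holds for only finitely many $k$, so that
$x\notin\Sh(g_R)$ when $R$ is large. We can therefore fix $R\in\N$ such that
$Z:=X\setminus\Sh(g_R)$ has positive measure. Let $t(x)\ge0$ be the hitting
time of $Z$. Since $T^{t(x)}x\in Z$,
\begin{equation} \label{cut}
  g_R(T^kx)<k-t(x)\le k \quad\text{for all } k>t(x).
\end{equation}

We now select points whose shadows do not overlap. Define a set $G$ by
induction on $t(x)$, declaring that $x\in G$ if and only if there is no
$1\le k\le t(x)$ with $T^kx\in G$ and $g_R(T^kx)\ge k$. This is legitimate
because $t(T^kx)=t(x)-k$ for such $k$. Put $N_1:=g_R1_G$. In view of
(\ref{cut}),
\[
  G=X\setminus\Sh(N_1).
\]
The sets $T^{-k}\{N_1\ge k\}$, for $k\ge1$, are pairwise disjoint. Indeed, if
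$1\le k<k'$ and $N_1(T^{k'}x)\ge k'$, then $T^kx\in\Sh(N_1)$, and so
$N_1(T^kx)=0$. As $N_1$ is supported in $L_0$, (\ref{regular}) yields
\[
  \int_X a_Y(N_1)\,d\mu\le\sum_{k\ge0}\int_{\{N_1>k\}}P^kh\,d\mu
  =\sum_{k\ge0}\int_{T^{-k}\{N_1>k\}}h\,d\mu\le2\int_Xh\,d\mu .
\]
By subadditivity, $N:=j\,(N_1+R\,1_{L_0})$ is admissible. A point of
$L_0\setminus\Sh(N)$ lies outside $\Sh(N_1)$, hence in $G$, and there
$\ell_\eps\le jg\le j(g_R+R)=N$. This is (i).
\end{proof}

\begin{remark} \label{rk-pde}
Recall \cite[\S\S3.7--3.8]{a} that $T$ is \emph{pointwise dual ergodic}, with
return sequence $b(n)$, if $b(n)^{-1}\sum_{k<n}P^kh\to\int h\,d\mu$ almost
everywhere for all $h\in L^1$. The set $L_0$ is \emph{uniform} if the
convergence is uniform on $L_0$ for some $h\ge0$ with positive integral. Such
sets exist by Egorov's theorem, and all of them are regular. To see this,
choose $Y\subseteq L_0$ on which the convergence is uniform for the function
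$1_{L_0}$. Then $a_Y(n)=O(b(n))$ by Lemma \ref{lem-gauge}(b), so
(\ref{regular}) holds with a large multiple of $h+1_{L_0}$. On the other hand,
$\liminf_n a_{Y'}(n)/b(n)\ge\mu(Y')$ for every $Y'$. Hence, in these systems,
$N:L_0\to\N$ is admissible if and only if
$\int_{\{N>0\}}b(N)\,d\mu<\infty$.
\end{remark}

\begin{remark} \label{rk-nocancel}
When $L_0$ is regular, the theorem shows that convergence never comes from
cancellations between different excursions. For example, if $f$ is constant
along each excursion, the pairs $(f,f^*)$ and $(|f-f^*|,0)$ have the same
averaging times. Therefore $\ba f=f^*$ if and only if $\ba|f-f^*|=0$.

In an arbitrary system, (ii) implies (i) once $L_0$ is replaced by a subset
on which $\ba_nf$ converges uniformly. That converse is much less informative,
because the subset depends on $f$.
\end{remark}

Here is a consequence in the form of (\ref{lm-hyp}). The theorem of Lenci and
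Munday is contained in the case of a constant sequence $(N_k)$.

\begin{corollary} \label{cor-window}
Let $f\in L^\infty$ and $f^*\in\C$. Suppose that for every $\eps>0$ there are
$K\in\N$, a set $Y$ and a non-decreasing sequence of positive integers $(N_k)$
such that
\[
  \min_{1\le n\le N_k}|\ba_nf-f^*|\le\eps \quad\text{on } L_k,
  \ \text{for all } k\ge K,
\]
and
\begin{equation} \label{series}
  \sum_{k\ge0}a_Y(N_k)\,\bigl(\mu(L_k)-\mu(L_{k+1})\bigr)<\infty .
\end{equation}
Then $\ba f=f^*$. Condition (\ref{series}) holds, in particular, if
$\sum_kN_k(\mu(L_k)-\mu(L_{k+1}))<\infty$.
\end{corollary}

\begin{proof}
Take $f^*=0$. Let $\varphi(x)=k+1$ and $n\le k+1$. The points
$Tx,\dots,T^{n-1}x$ lie in $L_k,L_{k-1},\dots$, in this order. Starting from
$Tx$, cut off consecutive blocks of length at most $N_k$ on which the average
of $f$ has modulus at most $\eps$. This is possible as long as the current
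level is at least $K$ and at least $N_k$ points remain. Hence
\[
  |\bs_nf(x)|\le\eps n+(1+K+N_k)\|f\|_\infty .
\]
It follows that $\ell_{2\eps}\le jN_k$ on $\{\varphi=k+1\}$, for an integer
$j$ independent of $k$. By (\ref{levels}) and (\ref{series}), $\ell_{2\eps}$
is admissible.
\end{proof}

The improvement is strict in every system. Let $r_k\nearrow\infty$ be positive
integers with $r_k=o(k)$. Divide $\N$ into consecutive intervals, the one that
begins at $k$ having length $2r_k$. The associated \emph{square wave} $f$
equals $1$ on $L_k$ if $k$ is in the first half of its interval, and $-1$
otherwise. The sum of its values over consecutive levels not exceeding $k$ has
modulus at most $2r_k$. If $r_k$ grows slowly enough, Corollary
\ref{cor-window} applies with $N_k=\lceil2r_k/\eps\rceil$, and $\ba f=0$.
However, for fixed $N$, we have $|\ba_Nf|=1$ on $L_k$ for a set of indices of
density one. Since $\mu(L_k)$ is monotone and not summable, these levels have
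infinite total measure. So (\ref{lm-hyp}) fails, whichever reference set is
used in it.

\section{Almost periodic observables and the $\alpha$-Farey maps}
\label{sec-farey}

In many examples the gauge can be read off the wandering rate
$w(n):=\sum_{k<n}\mu(L_k)$. Let $T_0$ be the first return map to $L_0$ and
$\mu_0:=\mu(\,\cdot\,|L_0)$. We say that $L_0$ has \emph{bounded distortion}
if there are $C\ge1$ and a countable partition $\xi$ of $L_0$, on whose
elements $\varphi$ is constant, such that
\begin{equation} \label{bd}
  C^{-1}\mu_0(A)\mu_0(B)\le\mu_0(A\cap T_0^{-m}B)\le C\,\mu_0(A)\mu_0(B)
\end{equation}
for all $m\ge1$, $A\in\xi_m:=\bigvee_{i<m}T_0^{-i}\xi$ and $B\subseteq L_0$.
We write $\asymp$ for equality up to factors bounded away from $0$ and
$\infty$. The next lemma is essentially known, cf.\ \cite{e} and
\cite[\S3]{atz}. We prove it at the end of the section for completeness.

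\begin{lemma} \label{lem-bd}
If $L_0$ has bounded distortion, then it is regular and
$a_{L_0}(n)\asymp n/w(n)$. If, moreover, $g:L_0\to\N$ is constant on the
elements of $\xi$ and $\int_{\{g>0\}}g/w(g)\,d\mu=\infty$, then
$\limsup_ng\circ T^n/n=\infty$.
\end{lemma}

Suppose that $L_0$ has bounded distortion and that the $\ell_\eps$ are
constant on the elements of $\xi$, as happens when $f$ is constant on each
$L_k$. Then Theorem \ref{thm-main} and Lemma \ref{lem-bd} give
\begin{equation} \label{test}
  \ba f=f^* \quad\Longleftrightarrow\quad
  \int_{\{\ell_\eps>0\}}\frac{\ell_\eps}{w(\ell_\eps)}\,d\mu<\infty
  \ \text{ for all } \eps>0 .
\end{equation}

We turn to the maps of \cite{lm}. For $0<\beta\le1$ let $t_k:=k^{-\beta}$. The
corresponding $\alpha$-Farey map of $[0,1]$ sends $(t_2,1]$ onto $[0,1)$ by a
decreasing affine map and, for $k\ge2$, sends $(t_{k+1},t_k]$ onto
$(t_k,t_{k-1}]$ by an increasing affine map \cite{kms}. Taking the invariant
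measure of $[x,1]$ as the new coordinate, one obtains a conservative, ergodic
map $T_\beta$ of $\R^+$ which preserves the Lebesgue measure. Its levels are
\[
  L_k=[\tau_k,\tau_{k+1}), \qquad \tau_k:=\sum_{j=1}^kj^{-\beta}.
\]
In the same way the Farey map becomes $T_F(x)=|\ln(e^x-1)|$, with
$\tau_k=\ln(k+1)$; see \cite[\S\S2--4]{lm}. We assign the exponent $\beta=1$
to $T_F$.

Let $\xi$ be the partition into level sets of $\varphi$. For $T_\beta$, the
return map has full affine branches, so (\ref{bd}) holds with $C=1$. For
$T_F$, the return map is isomorphic to the Gauss map, and (\ref{bd}) is the
classical distortion estimate for continued fractions \cite{kms}. In all cases
$\mu(L_k)-\mu(L_{k+1})\asymp k^{-1-\beta}$ and $w(n)=\tau_n$.

\begin{proposition} \label{prop-farey}
Let $f:\R^+\to\C$ be bounded and uniformly continuous.
\begin{enumerate}
\item[(a)] Suppose that $R^{-1}\int_s^{s+R}f\to f^*$ as $R\to\infty$,
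  uniformly in $s\ge0$; for instance, $f$ is periodic or Bohr almost periodic.
  Then $\ba f=f^*$ for $T_\beta$, for every $0<\beta<1$.
\item[(b)] Suppose that $f$ is periodic. For $T_1$ and for $T_F$, and for
  a.e.\ $x$, every value of $f$ is a limit point of $(\ba_nf(x))$. In
  particular, the averages diverge almost everywhere unless $f$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given $\eps$, choose $R$ so that the mean of $f$ over any interval of
length at least $R$ is within $\eps/2$ of $f^*$. Put
$N_k:=\lceil R(k+1)^\beta\rceil$, which is $o(k)$. For large $k$, the interval
$I_k:=\bigcup_{0\le i<N_k}L_{k-i}$ has length at least $R$. If $x\in L_k$,
the first $N_k$ points of its orbit fall one in each level of $I_k$. As
$k\to\infty$, the ratios between the lengths of these levels tend to $1$, and
the oscillation of $f$ on each of them tends to $0$, uniformly. So, for large
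$k$, $\ba_{N_k}f$ differs on $L_k$ by at most $\eps/2$ from the mean of $f$
over $I_k$. Since $a_{L_0}(n)\asymp n^\beta$, the series (\ref{series}) is
comparable to $\sum_kk^{\beta^2-\beta-1}$, which converges. Corollary
\ref{cor-window} applies.

(b) Let $p$ be a period of $f$. Fix $s>0$ and $\delta>0$, and choose
$0<\eta<p/2$ such that $|f-f(s)|\le\delta$ within distance $3\eta$ of
$s+p\Z$. Let $\mathcal K$ be the set of $k$ such that $\tau_k$ is within $\eta$
of $s+p\Z$, and put $\theta:=1-e^{-\eta}$. For both maps $\tau_k-\ln k$
converges. Hence, after finitely many elements are removed from $\mathcal K$,
we have $|f-f(s)|\le\delta$ on $L_j$ whenever $k\in\mathcal K$ and
$(1-\theta)k\le j\le k$.

Define $g:=\lfloor\theta k\rfloor$ on $\{\varphi=k+1\}$ for $k\in\mathcal K$,
and $g:=0$ elsewhere. Then $|f(T^iy)-f(s)|\le\delta$ for $1\le i\le g(y)$.
Moreover
\[
  \int_{\{g>0\}}\frac{g}{w(g)}\,d\mu\asymp
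  \sum_{k\in\mathcal K}\frac1{k\ln k}=\infty,
\]
because the indices with $|\tau_k-s-ip|\le\eta$ contribute an amount of order
$1/i$. By Lemma \ref{lem-bd}, for a.e.\ $x$ there are times $n_i\to\infty$
with $g(T^{n_i}x)/n_i\to\infty$. At time $n_i+1+g(T^{n_i}x)$ the Birkhoff
average is within $\delta+o(1)$ of $f(s)$. We conclude by letting $s$ and
$\delta$ range over the positive rationals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-bd}]
Write $\varphi_m:=\sum_{i<m}\varphi\circ T_0^i$,
$e(n):=\sum_{m\ge0}\mu_0(\varphi_m<n)$ and $v_n:=\sum_{k<n}P^k1_{L_0}$. For
$B\subseteq L_0$,
\[
  \int_Bv_n\,d\mu_0=\sum_{m\ge0}\mu_0\bigl(\{\varphi_m<n\}\cap T_0^{-m}B\bigr).
\]
By (\ref{bd}), $C^{-1}e(n)\le v_n\le Ce(n)$ on $L_0$. By Lemma
\ref{lem-gauge}(b), $a_{L_0}(n)$ obeys the same bounds, and (\ref{regular})
holds with $Y=L_0$ and $h=C^21_{L_0}$. The function
$\psi:=\min\{\varphi,n\}$ has integral $w(n)$, by (\ref{levels}), and
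$n\le\bs_n\psi\le2n$ on $L_0$. Thus
\[
  e(n)\,w(n)\asymp\int_X\psi\,v_n\,d\mu=\int_{L_0}\bs_n\psi\,d\mu\asymp n,
\]
which proves the first assertion.

For the second, let $E_m:=\{x\in L_0:g(T_0^mx)>\varphi_m(x)\}$. Splitting
according to the value of $g\circ T_0^m$, we get
$\sum_m\mu_0(E_m)\ge C^{-1}\int e(g)\,d\mu_0=\infty$. Also, $E_m$ is a union
of elements of $\xi_{m+1}$, and $E_{m+1+l}\subseteq T_0^{-m-1}E_l$. So
$\mu_0(E_m\cap E_{m+1+l})\le C\mu_0(E_m)\mu_0(E_l)$ for $m,l\ge0$. With
$s_q:=\sum_{m\le q}\mu_0(E_m)$, it follows that
\[
  \sum_{m,m'\le q}\mu_0(E_m\cap E_{m'})\le s_q+2Cs_q^2 .
\]
By the Kochen--Stone lemma \cite{ks}, a bound $O(s_q^2)$ with $s_q\to\infty$
implies that infinitely many $E_m$ occur with positive probability. Hence the
constant $\limsup_ng\circ T^n/n$ is at least $1$. By the subadditivity of the
gauge, the same argument applies to $\lceil g/j\rceil$ for every $j\in\Z^+$.
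\end{proof}

\begin{remark}
The square waves show exactly how slowly an observable may oscillate. Consider
$T_\beta$ with $\beta<1$, and let $r_k=\lceil k/(\ln k)^c\rceil$ for large
$k$, where $c>0$. With $N_k=\lceil2r_k/\eps\rceil$, the series (\ref{series})
is comparable to $\sum_kk^{-1}(\ln k)^{-c\beta}$. Conversely, whatever $f^*$
is, one of the values $\pm1$ is at distance at least $1$ from it. If $k$ is
large and lies in the upper half of a run of levels carrying that value, then
$\ell_{1/2}\ge r_k/3$ on $\{\varphi=k+1\}$. These $k$ have density $1/4$, so
the integral in (\ref{test}) diverges when the above series does. Hence the
averages converge if and only if $c>1/\beta$.
\end{remark}

\section{Counterexamples and discussion}
\label{sec-counter}

The gauges are defined by a supremum norm, and one may suspect that they are
wasteful for systems with no distortion estimates. The next theorem shows that
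they are not.

\begin{theorem} \label{thm-sharp}
Let $(X,\mu,T)$ be any conservative, ergodic, infinite-measure-preserving
system, and let $0<\mu(L_0)<\infty$. If $N:L_0\to\N$ is not admissible, there
exists $N':L_0\to\N$, with the same distribution as $N$, such that
\[
  \limsup_{n\to\infty}\frac{N'\circ T^n}{n}=\infty
  \quad\text{almost everywhere}.
\]
\end{theorem}

For this function $\Sh(N')=X$, so the inequality in Theorem
\ref{thm-main}(i) is satisfied by all $f$ and $f^*$, including those for
which (ii) is false. Thus in no system can admissibility be replaced by a
weaker condition on the distribution of $N$. Together with Corollary
\ref{cor-adm}, the theorem also says that a function $L_0\to\N$ is admissible
precisely when all of its rearrangements have zero Birkhoff average.

\begin{proof}
Put $p_n:=\mu(N=n)$ for $n\ge1$, so that
\begin{equation} \label{nonadm}
  \sum_{n\ge1}p_n\,a_Y(n)=\infty \quad\text{for every } Y.
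\end{equation}
We use the following covering lemma, whose proof is given below.

\begin{lemma} \label{lem-cover}
Assume (\ref{nonadm}). For all $j,J\in\Z^+$ and $\delta>0$ there are $J'>J$
and sets $B_n\subseteq L_0$, for $J\le n<J'$, such that $\mu(B_n)\le p_n$ and
\[
  \mu\Bigl(L_0\setminus\bigcup_{J\le n<J'}\ \bigcup_{0\le k<n/j}T^{-k}B_n
  \Bigr)<\delta .
\]
\end{lemma}

Set $J_1:=1$. For $j=1,2,\dots$, apply the lemma with $J=J_j$ and
$\delta=2^{-j}$, and let $J_{j+1}:=J'$. This defines $B_n$ for all $n\ge1$.
Since $\sum_np_n<\infty$, the function $g:=\sup_nn1_{B_n}$ is finite, and
$\mu(g=n)\le p_n$ for $n\ge1$. By the Borel--Cantelli lemma, for a.e.\
$x\in L_0$ and all large $j$ there is $k_j\ge0$ with
\[
  g(T^{k_j}x)\ge\max\{J_j,\,jk_j\}.
\]
As $g$ is finite along the orbit, $k_j\to\infty$. Hence
$\limsup_ng\circ T^n/n=\infty$ on $L_0$, and so on $X$.

The measure $\mu$ has no atoms, because the level sets of the hitting time of
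$L_q$ partition $X$ into sets of measure at most $\mu(L_q)$. We can thus
choose disjoint subsets of $L_0\cap\{g=0\}$ with measures $p_n-\mu(g=n)$,
$n\ge1$. Raising $g$ to the value $n$ on the $n$-th of them gives $N'$.
\end{proof}

The first step of the next proof is a minimax argument of the kind used in the
factorization theorems of Nikishin and Maurey \cite{n,m}. We need the
following case of the minimax theorem \cite{f}. Let $\mathcal D$ be a compact
convex subset of a Hausdorff topological vector space and $\mathcal U$ a
convex set. If $\Phi:\mathcal D\times\mathcal U\to\R$ is affine in each
variable and continuous in the first, then
$\min_{\mathcal D}\sup_{\mathcal U}\Phi=\sup_{\mathcal U}\min_{\mathcal D}\Phi$.

\begin{proof}[Proof of Lemma \ref{lem-cover}]
We may assume that $\delta<\mu(L_0)$. Put $m_n:=\lceil n/j\rceil$. Let
$\mathcal U$ be the convex set of sequences $u=(u_n)_{n\ge J}$ of non-negative
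simple functions on $L_0$, only finitely many of them non-zero, with
$\int u_n\,d\mu\le p_n/2$. To each $u$ we associate the integrable function
\[
  U:=\sum_{n\ge J}\bs_{m_n}u_n .
\]
We first show that, for some $u\in\mathcal U$,
\begin{equation} \label{fractional}
  \int_{L_0}e^{-U}\,d\mu<\delta/4 .
\end{equation}
Suppose not. The set
$\mathcal D:=\{\rho\in L^\infty(L_0):0\le\rho\le1,\ \int\rho\,d\mu\ge\delta/4\}$
is convex and weak-$*$ compact. Let $\Phi(\rho,u):=\int_{L_0}\rho\,U\,d\mu$.
For each $u$, the restriction $\rho$ of $e^{-U}$ to $L_0$ belongs to
$\mathcal D$ and satisfies $\Phi(\rho,u)\le\mu(L_0)$. By the minimax theorem,
a single $\rho\in\mathcal D$ satisfies
\[
  \Phi(\rho,u)=\sum_{n\ge J}\int_{L_0}u_n\sum_{k<m_n}P^k\rho\,d\mu\le\mu(L_0)
  \quad\text{for all } u\in\mathcal U.
\]
Choose $c>0$ such that $Y:=\{\rho\ge c\}\subseteq L_0$ has positive measure.
Taking the supremum over $u$ and using Lemma \ref{lem-gauge}(b), we get
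$\frac c2\sum_{n\ge J}p_n\,a_Y(m_n)\le\mu(L_0)$. Since
$a_Y(n)\le j\,a_Y(m_n)$, this contradicts (\ref{nonadm}).

Now fix $u$ satisfying (\ref{fractional}). Let $I$ be the finite set of those
$n$ with $\int u_n\,d\mu>0$, so that $p_n>0$ for $n\in I$. Take $J'>J$ larger
than all elements of $I$. We shall turn the functions $u_n$ into random sets.
Choose $q$ so large that $\zeta:=\mu(L_q)$ satisfies
\[
  J'\zeta<\frac\delta4, \qquad \sum_{n\in I}\frac{2\zeta}{p_n}<\frac12,
\]
and let $t$ be the hitting time of $L_q$. The functions $t$ and $u_n$,
$n\in I$, generate a countable partition of $L_0$ into sets $Q$ of measure at
most $\zeta$. Independently for each pair $(n,Q)$ with $n\in I$, include $Q$
in $B_n$ with probability $1-e^{-u_n(Q)}$. For $n\notin I$ set
$B_n:=\varnothing$.

For $n\in I$, the random variable $\mu(B_n)$ has mean at most $p_n/2$ and
variance at most $\zeta p_n/2$. By Chebyshev's inequality it exceeds $p_n$
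with probability at most $2\zeta/p_n$. So, with probability greater than
$1/2$, $\mu(B_n)\le p_n$ for all $n$.

If $x\in L_0$ and $t(x)\ge J'$, then $t$ takes distinct values at the points
$T^kx$, $k<J'$. Those of them that lie in $L_0$ therefore belong to distinct
sets $Q$. Consequently, the probability that $T^kx\notin B_n$ for all $n$ and
all $k<m_n$ is exactly $e^{-U(x)}$. Since $\mu(t<J')\le J'\zeta$, the expected
measure of the uncovered part of $L_0$ is less than $\delta/2$. With
probability greater than $1/2$, this measure is less than $\delta$. Some
realization thus has both required properties.
\end{proof}

\begin{remark}
The failure of Theorem \ref{thm-main} for non-admissible $N$ is not only due
to the shadow. Take $N'$ as in Theorem \ref{thm-sharp} and let each point wait
$N'$ extra units of time. That is, on $\{(x,i):0\le i\le N'(x)\}$, send
$(x,i)$ to $(x,i+1)$ if $i<N'(x)$, and to $(Tx,0)$ otherwise. Identify $X$
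with $X\times\{0\}$. The delay does not increase the gauge of any
$Y\subseteq X$, because
$a_Y(n)=\sup_{B\subseteq Y}\mu(B)^{-1}\int_Y\bs_n1_B\,d\mu$ by Lemma
\ref{lem-gauge}(b). For $f:=1_{\{i\ge1\}}$ and $f^*:=0$ we have
$\ell_\eps\le N'/\eps$ on the whole of $L_0$. Nevertheless
$\limsup_n\ba_nf=1$.
\end{remark}

We finish by showing that, without regularity, neither of the two implications
of Theorem \ref{thm-main} can be reversed. Let $\Sigma$ be the one-sided
Bernoulli shift whose symbols are pairs $(H,\sigma)$. Here $H\in\Z^+$ has
finite mean and infinite second moment, and $\sigma=\pm1$ is an independent
fair sign. Let $X$ be the tower over $\Sigma$ (see Appendix \ref{app-towers})
of height $H(H+1)$, where $(H,\sigma)$ is the first symbol. It has infinite
measure. Its base has bounded distortion, and is therefore regular.

Divide each column into consecutive segments of lengths $1,1,2,2,\dots,H,H$.
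Let $f_1$ equal $\sigma$ on the whole column. Let $f_2$ equal $\sigma$ on the
first segment of each pair and $-\sigma$ on the second. From the base, and up
to the top of the column, $|\bs_nf_2|\le\sqrt n+1$. So the averaging times of
$f_2$ relative to the base are bounded, and $\ba f_2=0$. If $\ba_nf_1$
converged on a set of positive measure, it would converge almost everywhere
to a constant, which is zero by symmetry. Remark \ref{rk-nocancel} would then
give $\ba|f_1|=0$, which is absurd.

Now let $L_0$ be the set of initial points of all the segments. It has finite
measure. Along an excursion from $L_0$, each of $f_1$ and $f_2$ is constant,
with a fair sign independent of the length of the excursion. For $f^*=0$ they
have identical averaging times. Hence $f_2$ satisfies (ii) but not (i), while
$f_1$ satisfies (iii) but not (ii). The example also shows that, for a general
$L_0$, the distribution of $f$ along one excursion does not determine whether
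$\ba f$ exists.

\appendix
\section{Kakutani towers with a generic base}
\label{app-towers}

Let $S$ be an ergodic, measure-preserving map of a probability space
$(\Sigma,\lambda)$ and let $\varphi:\Sigma\to\Z^+$ be non-integrable. The
tower of height $\varphi$ is the space $X:=\{(x,i):0\le i<\varphi(x)\}$, with
the measure $\lambda$ on each floor, together with the map
\[
  T_S(x,i):=\begin{cases}(x,i+1), & i+1<\varphi(x),\\ (Sx,0), &
  i+1=\varphi(x).\end{cases}
\]
This system is conservative, ergodic and infinite-measure-preserving
\cite[\S1.5]{a}. We take $L_0:=\Sigma\times\{0\}$.

Neither the averaging times nor condition (\ref{lm-hyp}) with $K\ge N$ depend
on $S$. The next result gives the weakest sufficient condition with this
feature. Let $(\Sigma,\lambda)$ be the unit interval with Lebesgue measure.
Recall that its automorphisms form a Polish group in the weak topology, in
which the ergodic ones are a dense $G_\delta$ \cite{h}.

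\begin{proposition}
Let $f\in L^\infty(X)$ and $f^*\in\C$. If $\ell_\eps\in L^1$ for all $\eps>0$,
then $\ba f=f^*$ for $T_S$, for every ergodic $S$. Otherwise this conclusion
fails for a residual set of ergodic automorphisms $S$.
\end{proposition}

\begin{proof}
The first assertion is contained in Theorem \ref{thm-main}. Suppose that
$g:=\ell_\eps\notin L^1$, and recall that $g\le\varphi$. For $j\in\Z^+$, let
$\mathcal O_j$ be the set of automorphisms $S$ such that
\[
  \lambda\Bigl(g\circ S^r>j\sum_{i<r}\varphi\circ S^i
  \text{ for some } r\ge1\Bigr)>1-\frac1j .
\]
For ergodic $S\in\bigcap_j\mathcal O_j$ we have
$\limsup_ng\circ T_S^n/n=\infty$, so statement (iii) of Theorem
\ref{thm-main} fails, and so does (ii). Each $\mathcal O_j$ is open, since
$g\circ S^r$ and $\varphi\circ S^i$ are integer-valued and depend continuously
on $S$ in measure. It remains to prove that $\mathcal O_j$ is dense.

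Fix an ergodic $S$ and $0<\delta<1/(2j)$. Choose $H$ such that
$Z:=\{\varphi\le H\}$ has measure greater than $1-\delta$. The sets
$D_n:=\{jHn<g\le jH(n+1)\}$, for $n\ge1$, are disjoint from $Z$, and
$\sum_nn\lambda(D_n)=\infty$. So there are $n_0$ and sets $B_n\subseteq D_n$,
$n\le n_0$, with $\sum_{n\le n_0}n\lambda(B_n)=\lambda(Z)$.

By Rokhlin's lemma \cite{h}, the induced map $S_Z$ has a tower of height
$n_0!$ that covers $Z$ up to a set of measure less than $\delta$. Divide it
into columns with proportions $n\lambda(B_n)/\lambda(Z)$, and cut the $n$-th
column into blocks of height $n$. The top floors of these blocks have total
measure at most $\lambda(B_n)$. Let $S'$ map them into $B_n$, injectively and
preserving the measure, and let $S':=S_Z$ on the other floors of the tower.
The map defined so far is injective and measure-preserving, so it extends to
an automorphism of $\Sigma$.

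A point in a block of height $n$ stays in $Z$ until it reaches $B_n$, which
takes at most $n$ steps of $S'$, and $g>jHn$ on $B_n$. The blocks have total
measure greater than $1-2\delta$, so $S'\in\mathcal O_j$. Finally, $S'$ can
differ from $S$ only outside the tower, on the top floors of the blocks, or on
$S^{-1}(\Sigma\setminus Z)$. These sets have total measure less than
$4\delta$. As $\delta$ is arbitrary, $\mathcal O_j$ is dense.
\end{proof}

\begin{thebibliography}{ATZ}
\footnotesize

\bibitem[A]{a} \textsc{J.~Aaronson}, \textit{An introduction to infinite
ergodic theory}, Mathematical Surveys and Monographs 50, American Mathematical
Society, 1997.

\bibitem[ATZ]{atz} \textsc{J.~Aaronson, M.~Thaler and R.~Zweim\"uller},
\textit{Occupation times of sets of infinite measure for ergodic
transformations}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 959--976.

\bibitem[BS]{bs} \textsc{C.~Bonanno and T.~I.~Schindler}, \textit{Almost sure
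asymptotic behaviour of Birkhoff sums for infinite measure-preserving
dynamical systems}, arXiv:2104.10458.

\bibitem[CL]{cl} \textsc{V.~Chilin and S.~Litvinov}, \textit{Validity space of
Dunford--Schwartz pointwise ergodic theorem}, arXiv:1705.02947.

\bibitem[CS]{cs} \textsc{D.~Coates and T.~I.~Schindler}, \textit{Almost sure
behaviour of empirical measures for intermittent maps whose return time
distribution is 1-regularly varying}, arXiv:2611.15955.

\bibitem[DLN]{dln} \textsc{D.~Dolgopyat, M.~Lenci and P.~N\'andori},
\textit{Global observables for random walks: law of large numbers}, Ann. Inst.
Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 94--115.

\bibitem[E]{e} \textsc{K.~B.~Erickson}, \textit{The strong law of large
numbers when the mean is undefined}, Trans. Amer. Math. Soc. \textbf{185}
(1973), 371--381.

\bibitem[F]{f} \textsc{K.~Fan}, \textit{Minimax theorems}, Proc. Nat. Acad.
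Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem[H]{h} \textsc{P.~R.~Halmos}, \textit{Lectures on ergodic theory},
Mathematical Society of Japan, 1956.

\bibitem[K]{k} \textsc{H.~Kesten}, \textit{The limit points of a normalized
random walk}, Ann. Math. Statist. \textbf{41} (1970), 1173--1205.

\bibitem[KK]{kk} \textsc{D.~Kunszenti-Kov\'acs}, \textit{Counter-examples to
the Dunford--Schwartz pointwise ergodic theorem on $L^1+L^\infty$},
arXiv:1803.11040.

\bibitem[KMS]{kms} \textsc{M.~Kesseb\"ohmer, S.~Munday and B.~O.~Stratmann},
\textit{Infinite ergodic theory of numbers}, De Gruyter, 2016.

\bibitem[KS]{ks} \textsc{S.~Kochen and C.~Stone}, \textit{A note on the
Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem[L]{l} \textsc{R.~M.~Loynes}, \textit{The stability of a queue with
non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc.
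\textbf{58} (1962), 497--520.

\bibitem[LM]{lm} \textsc{M.~Lenci and S.~Munday}, \textit{Pointwise
convergence of Birkhoff averages for global observables}, Chaos \textbf{28}
(2018), 083111; arXiv:1804.05359.

\bibitem[M]{m} \textsc{B.~Maurey}, \textit{Th\'eor\`emes de factorisation pour
les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$},
Ast\'erisque \textbf{11} (1974).

\bibitem[N]{n} \textsc{E.~M.~Nikishin}, \textit{Resonance theorems and
superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no.~6,
125--187.

\end{thebibliography}

\end{document}
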